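\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\A}{\mathbb{A}}
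\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}:}

\begin{document}

\title{Finite-Type Generators and the Degree of Quasi-Affine Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a quasi-compact, quasi-separated algebraic stack with affine stabilizers has a finite flat cover by a quasi-affine scheme as soon as one sheaf of finite type, locally free or not, generates its quasi-coherent sheaves. Over an infinite field we bound the degree of the cover in terms of the dimension and the rank of a generating bundle. For tame stabilizers of exponent $e$, we show that the optimal rate of exponential growth in the dimension is $e\prod_{p\mid e}p^{1/(p-1)}$.
\end{abstract}

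\maketitle

\section{Introduction}

A stack has the resolution property when its vector bundles generate all of its quasi-coherent sheaves. Totaro \cite{Tot} and Gross \cite{Gro} showed that, among quasi-compact and quasi-separated (qcqs) stacks with affine stabilizers, this property characterizes the quotients $[U/\GL_n]$ with $U$ quasi-affine. Here we study the stacks on which one sheaf already generates.

\begin{definition}
A quasi-coherent sheaf $\sS$ of finite type on a qcqs stack $\sX$ is \emph{special} if each quasi-coherent sheaf of finite type receives a surjection from some $\sS^{\oplus m}$. The stack has the \emph{1-resolution property} if some vector bundle is special.
\end{definition}

Every quasi-coherent sheaf on $\sX$ is the union of its subsheaves of finite type \cite{Ry16}. So the special sheaves are exactly the finite-type generators of the category of quasi-coherent sheaves.

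A finite flat cover of degree $d$ by a quasi-affine scheme yields a special vector bundle of rank $d$. Hall and Rydh \cite[Question 7.4]{HR} asked whether, conversely, the 1-resolution property forces such a cover to exist. For stacks with affine stabilizers, the case where $\sO_\sX$ is special is due to Gross \cite{Gro}. Deshmukh, Hogadi and Mathur \cite[Theorems 1.3 and 1.5]{DHM} settled the case where $\sX$ is normal and either Noetherian and quasi-excellent, or integral of characteristic zero. A derived variant for schemes with an ample family of line bundles is considered in \cite{Ros}. We address two further problems.

\begin{question}
Does a special sheaf which is not locally free still produce a cover? Given a special bundle of rank $n$, how small can the degree of the cover be made?
\end{question}

Our first result answers the first question, with no normality, excellence or Noetherian assumption.

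\begin{theorem}\label{T}
For a qcqs algebraic stack $\sX$ with affine stabilizers at closed points, the following are equivalent:
\begin{enumerate}
\item $\sX$ carries a special sheaf.
\item $\sX$ has the 1-resolution property.
\item $\sX$ has a finite flat cover by a quasi-affine scheme.
\end{enumerate}
When they hold, $\sX$ has finite diagonal and quasi-affine coarse space. In particular, a qcqs algebraic space carries a special sheaf if and only if it is quasi-affine.
\end{theorem}

The implication (3)$\Rightarrow$(2) is well known and (2)$\Rightarrow$(1) is trivial, so the content is (1)$\Rightarrow$(3). It includes the statement asked for by Hall and Rydh, for affine stabilizers. Without the assumption on stabilizers, both (1)$\Rightarrow$(2) and (2)$\Rightarrow$(3) fail (Example \ref{nonaffine}).

We turn to the degree. Call $\sX$ \emph{tame of exponent dividing $e$} if its geometric stabilizers are finite and linearly reductive, and $e$ kills their diagonalizable subgroups. In characteristic zero this just says that the stabilizers are finite groups satisfying $g^e=1$. Put
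\[\rho(e)=e\prod_{p\mid e}p^{1/(p-1)},\]
the product being over primes. For instance $\rho(2)=4$, $\rho(3)=3\sqrt3$ and $\rho(4)=8$.

\begin{theorem}\label{D}
Let $k$ be an infinite field. Consider stacks $\sX$ of finite type over $k$ and of dimension $N$, with affine stabilizers and a special vector bundle of rank $n$. There is a constant $c(n)$, depending only on $n$, such that:
\begin{enumerate}
\item Every such $\sX$ has a finite flat cover by a quasi-affine scheme of degree at most $c(n)^{N+1}$.
\item If $\sX$ is tame of exponent dividing $e$, there is such a cover of degree at most
\[c(n)\,(N+1)^{n(n-1)/2}\,\rho(e)^N.\]
\item For all $e,s,N\geq1$ there is such an $\sX$, with $n=e^s$ and all stabilizers equal to $\mu_e^s$, for which every finite flat cover by a scheme has degree at least $\rho(e)^{sN/(s+1)}$.
\end{enumerate}
\end{theorem}

So the degree cannot be bounded in terms of the rank alone, and the base $\rho(e)$ is optimal. Precisely, if $d(e,n,N)$ is the smallest bound valid for all the stacks in (2), then
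\[\sup_n\ \limsup_{N\to\infty}\ d(e,n,N)^{1/N}=\rho(e).\]
This remains true if only normal stacks are allowed (Remark \ref{normal}). We do not determine the optimal base for wild stabilizers. An unpublished argument of Rydh giving some control of the degree is reported in \cite[Remark 4.6]{DHM}, but no bound is stated there.\\

To prove Theorem \ref{T}, we first use the Artin--Rees lemma to turn maps from a special sheaf into high powers of an ideal into global functions. This shows that the coarse space is quasi-affine. We then construct a faithful vector bundle, after which a covering theorem from \cite{DHM} applies. The construction adapts the arguments of Gabber \cite{Gab} and de Jong \cite{dJ} for Brauer classes to stacks that need not be gerbes. For gerbes banded by finite commutative group schemes, see also \cite[Theorem 7.3]{Az}.

The upper bounds in Theorem \ref{D} combine a quantitative form of the slicing method of Kresch and Vistoli \cite{KV} with the extraction of roots of sections, as in \cite{BG}. For $e=p^a$ we extract about $N$ roots of order $e$ and then about $N/(p-1)$ roots of order $p$. The lower bound comes from $K$-theory and a $p$-adic estimate for polynomials vanishing at roots of unity. The same growth rate occurs in the topological period--index bound of Antieau and Williams \cite{AW}.\\

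As in \cite{LMB} and \cite{DHM}, algebraic stacks have quasi-compact and separated diagonal. A \emph{finite flat cover} is a surjective finite locally free morphism, and its degree is the largest degree of a fibre. We write $G_x$ for the stabilizer of a geometric point $x$, and $F_x$ for the fibre of a sheaf $F$.

We use the following form of the Keel--Mori theorem (\cite{KM}, \cite{Con}, \cite[\S\S4 and 6]{Ry13}). A stack with finite inertia has a coarse space $\pi:\sX\to X$. The map $\pi$ is a separated universal homeomorphism with $\pi_*\sO_\sX=\sO_X$, and its formation commutes with flat base change. \'Etale locally on $X$, the stack has a finite flat cover by an affine scheme, and if such a cover exists globally then $X$ is affine. Hence affine morphisms of stacks induce affine morphisms of coarse spaces. If $\sX$ is of finite type over $\Z$ or a field, then so is $X$, the map $\pi$ is proper, and $\pi_*$ preserves coherence. We write $\sX_U=\sX\times_XU$.

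\section{Examples and Lower Bounds}

We begin with a source of special sheaves and with the role of the stabilizers. The rest of the section proves Theorem \ref{D}(3).

\begin{example}\label{split}
Let $f:U\to\sX$ be a finite, finitely presented morphism from a quasi-affine scheme, and suppose that $\sO_\sX\to f_*\sO_U$ is locally a split injection. For quasi-coherent $F$, evaluation at $1$ is a surjection $\sHom(f_*\sO_U,F)\to F$. Its source is the pushforward of a quasi-coherent sheaf on $U$, and that sheaf is globally generated. Hence $f_*\sO_U$ is special.

For flat $f$ this is the implication (3)$\Rightarrow$(2) of Theorem \ref{T}, with the proof given in \cite{Gro}. For general $f$, the theorem shows that $f$ can be traded for a flat cover. In particular, quasi-affineness of algebraic spaces descends along such morphisms.
\end{example}

\begin{example}\label{nonaffine}
An elliptic curve $E$ has only trivial representations. So $BE$ has the 1-resolution property, although it has no finite cover by a scheme.

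Now let $E$ be supersingular over an algebraically closed field $k$ of characteristic $p$, so that $\alpha_p\subset E$. Over $\Spec k[t]$, let $H$ be the quotient of $E\times\alpha_p$ by the subgroup $\alpha_p$, embedded by $a\mapsto(a,ta)$. A representation of $E\times\alpha_p$ is a $k[t]$-module with an endomorphism $\partial$ such that $\partial^p=0$, where $a\in\alpha_p$ acts by $\exp(a\partial)$. It factors through $H$ exactly when $t\partial=0$. Thus coherent sheaves on $BH$ are finite modules over $k[t,\partial]/(\partial^p,t\partial)$, and this ring is a special sheaf. But $\partial$ vanishes on every vector bundle, so no vector bundle surjects onto it.
\end{example}

The next proof uses divided differences in the manner of the Combinatorial Nullstellensatz with multiplicities \cite{Alon}, \cite{KR}. Write $\one=(1,\dots,1)$.

\begin{lemma}\label{padic}
Let $P\in\Z[t_1,\dots,t_s]$ vanish to order at least $N$ at every $s$-tuple of $e$-th roots of unity other than $\one$. If $p$ is prime and $p^a\mid e$ with $a\geq1$, then
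\[v_p(P(\one))\geq\frac{sN}{s+1}\Big(a+\frac1{p-1}\Big).\]
\end{lemma}

\begin{proof}
Assume $P\neq0$, and extend $v=v_p$ to $\overline{\Q}$. Write $P=\sum c_\alpha y^\alpha$ with $y_i=t_i-1$, and put
\[\nu(r)=\min_\alpha\big(v(c_\alpha)+r|\alpha|\big)\qquad(r\geq0).\]
This function is continuous and piecewise linear, with $\nu(0)\geq0$ and $\nu(r)\leq v(P(\one))$. For $1\leq b\leq a$ let $r_b=1/(p^{b-1}(p-1))$. Every $p^b$-th root of unity $\zeta$ satisfies $v(\zeta-1)\geq r_b$.

We claim that if $0<r<r_b$ and $\alpha$ attains the minimum at $r$, then $|\alpha|\geq p^bsN/(s+1)$. Put $q=p^b$, and reorder the variables so that $\alpha_1$ is the smallest entry of $\alpha$. For each $i$, choose a list of $\alpha_i+1$ nodes $\zeta-1$ with $\zeta^q=1$, using the available values as evenly as possible. For $i=1$ we exclude $\zeta=1$.

Let $\partial_i$ send a polynomial in $y_i$ to the coefficient of $y_i^{\alpha_i}$ in its remainder modulo the monic polynomial with these nodes as roots. Then $\partial_i(y_i^j)$ is zero for $j<\alpha_i$. For $j\geq\alpha_i$ it is the complete symmetric polynomial of degree $j-\alpha_i$ in the nodes. Hence $\partial_1\cdots\partial_sP$ is the sum of $c_\alpha$ and of terms indexed by $\beta\geq\alpha$, $\beta\ne\alpha$, whose valuations are at least
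\[v(c_\beta)+r_b(|\beta|-|\alpha|)>v(c_\alpha).\]
So $\partial_1\cdots\partial_sP\neq0$.

On the other hand, $\partial_i$ is a linear combination of derivatives at the nodes, each of order less than the multiplicity of its node. Thus $\partial_1\cdots\partial_sP$ is a combination of derivatives of $P$ at tuples of roots of unity other than $\one$, of total order at most
\[\frac{\alpha_1}{q-1}+\sum_{i>1}\frac{\alpha_i}{q}\leq\frac{|\alpha|+\alpha_1}{q}\leq\frac{(s+1)|\alpha|}{sq}.\]
This number must be at least $N$, which proves the claim.

The slope of $\nu$ on $(0,r_b)$ is therefore at least $p^bsN/(s+1)$. Integrating from $0$ to $r_1$ gives
\[\nu(r_1)\geq\frac{sN}{s+1}\Big(p^ar_a+\sum_{b=1}^{a-1}p^b(r_b-r_{b+1})\Big)=\frac{sN}{s+1}\Big(\frac{p}{p-1}+a-1\Big).\qedhere\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{D}(3)}]
The example is a root gerbe over a union of products of projective spaces. We make it affine by removing a divisor which is invisible in $K$-theory modulo a suitable integer $\ell$.

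\step1 \emph{The integer $\ell$.} Let $R=\Z[t_1,\dots,t_s]$, $x_i=t_i^e-1$ and $\fm=(t_1-1,\dots,t_s-1)$. For multi-indices with $|\alpha|<N$ put
\[B=R/(x_1,\dots,x_s)^N,\qquad B_\alpha=R/(x_1^{\alpha_1+1},\dots,x_s^{\alpha_s+1}).\]
The elements $t^jx^\beta$ with $0\leq j_i<e$ form a basis of $R$. So $B$ is free of finite rank, and $B/\ell=\varprojlim_\alpha B_\alpha/\ell$ for every $\ell$. Evaluation at $\one$ is defined on $B$ and factors through $B_0$.

If $b\in B$ and $\fm^Nb=0$, any polynomial representing $b$ satisfies the hypothesis of Lemma \ref{padic}. Hence there is an integer $d_0\geq\rho(e)^{sN/(s+1)}$ which divides $b(\one)$ for all such $b$. Let $\mu:B\to B^{\oplus h}$ be multiplication by a list of generators of $\fm^N$. Let $\ell_0\geq1$ kill the torsion of its cokernel, and put $\ell=d_0\ell_0$. Then
\begin{equation}\label{div}
\fm^Nb\subset\ell B\quad\Longrightarrow\quad d_0\mid b(\one).
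\end{equation}
Indeed, if $\mu(b)=\ell w$, then $\ell_0w=\mu(b')$ for some $b'$, and $b-d_0b'$ is killed by $\fm^N$.

\step2 \emph{The stack.} Put $D=\ell\,(N!)^N$. Let $H\subset\PP^N\times\Spec k[\theta]$ be the hypersurface $\sum_{j=0}^Nz_j\theta^j=0$, and let $\Delta\subset\PP^N\times\Spec k[u]$ be its image under $u=\theta^D$. The set $\Delta$ is cut out by the norm of this equation, so its complement is affine. Let $J\subset(\PP^N)^s\times\Spec k[u]$ be the $s$-fold fibre product of this complement over $k[u]$. It is smooth and affine.

Let $\PP^j\subset\PP^N$ be the subspace with coordinates $z_0,\dots,z_j$, and note that $\PP^0\times\Spec k[u]$ misses $\Delta$. Set
\[Y_\alpha=\PP^{\alpha_1}\times\dots\times\PP^{\alpha_s}\times\Spec k[u],\qquad X_\alpha=Y_\alpha\cap J,\qquad X=\bigcup_{|\alpha|<N}X_\alpha.\]
Then $X$ is affine of dimension $N$. Let $\sX\to X$ be the $\mu_e^s$-gerbe of $e$-th roots $L_1,\dots,L_s$ of the $s$ hyperplane bundles, and let $\sX_\alpha$ be its restriction to $X_\alpha$.

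Decomposing into weights, every quasi-coherent sheaf on $\sX$ is uniquely of the form $\bigoplus_j L^j\otimes F_j$. Here $L^j=\bigotimes L_i^{j_i}$ with $0\leq j_i<e$, and $F_j$ is pulled back from $X$. The same holds on $\sX_\alpha$. In particular $\bigoplus_jL^j$ is a special bundle of rank $e^s$.

\step3 \emph{Its $K$-theory.} A cover of $\sX$ restricts to a cover of the generic fibre. So from now on we base change to $K=k(u)$, without changing notation, and we put $K'=k(\theta)$. We have $K_0(Y_\alpha)=\Z[x_1,\dots,x_s]/(x_i^{\alpha_i+1})$, where $x_i+1$ is the class of the $i$-th hyperplane bundle. The same holds over $K'$, so every pushforward from $Y_\alpha\otimes_KK'$ has class divisible by $D$.

Let $W$ be an integral closed subscheme of $Y_\alpha$ disjoint from $X_\alpha$. One of the projections maps $W$ into $\Delta$. The fibres of $H\to\Delta$ have length at most $N$, being cut out by a nonzero polynomial in $\theta$ of degree at most $N$. Pulling back $H$ therefore gives a closed subscheme of $W\otimes_KK'$ whose generic degree over $W$ lies between $1$ and $N$. By induction on $j$, it follows that $(N!)^j[F]$ is divisible by $D$ whenever $F$ is a coherent sheaf supported on $Y_\alpha\setminus X_\alpha$ in dimension less than $j$.

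Take $j=N$. As $K_0(Y_\alpha)$ is torsion-free, all these classes $[F]$ are divisible by $\ell$. The localization sequence gives $K_0(X_\alpha)/\ell=K_0(Y_\alpha)/\ell$, and the weight decomposition then gives
\[B_\alpha/\ell\xrightarrow{\ \sim\ }K_0(\sX_\alpha)/\ell,\qquad t_i\mapsto[L_i].\]
These isomorphisms are compatible with restriction. Since $X_\alpha$ is smooth, it does not matter whether $K_0$ is formed from vector bundles or from coherent sheaves.

\step4 \emph{The degree.} Let $f:Z\to\sX$ be a finite flat cover by a scheme. The restrictions of the vector bundle $f_*\sO_Z$ to the $\sX_\alpha$ define an element of $B/\ell$, which we lift to $b\in B$. The scheme $f^{-1}(\sX_\alpha)$ has dimension less than $N$. On its Grothendieck group of coherent sheaves, multiplication by $[f^*L_i]-1$ lowers the filtration by dimension of support. So $\fm^N$ kills that group, and the projection formula gives $\fm^Nb\subset\ell B$. By \eqref{div}, $d_0$ divides $b(\one)$. The degree of $f$ over the point $X_0$ is congruent to $b(\one)$ modulo $\ell$, so it is a positive multiple of $d_0$.
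\end{proof}

\begin{remark}\label{normal}
The same lower bound holds for a normal stack of dimension at most $N+2$. The gerbe and its special bundle are defined over all of $J$. So it suffices to find a normal closed subscheme of $J$, of dimension at most $N+2$, containing $X$. If $\dim J\leq N+2$, take $J$. Otherwise, let the $f_i$ generate the ideal of $X$, and let the $w_j$ generate the $k$-algebra $\sO(J)$. The span of the $f_i$ and the $f_iw_j$ defines an immersion of $J\setminus X$. By Bertini's theorem, $\dim J-N-2$ general members cut out a complete intersection of dimension $N+2$ which is smooth away from $X$. It is normal by Serre's criterion.
\end{remark}

\section{Special Sheaves and Coarse Spaces}

In this section we prove Theorem \ref{T} for algebraic spaces, together with its assertion about coarse spaces. We say that $\sS$ \emph{generates} $F$ if $F$ is a quotient of a direct sum of copies of $\sS$.

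\begin{lemma}\label{basic}
Let $\sS$ be a special sheaf on a qcqs stack $\sX$.
\begin{enumerate}
\item If $f:\sY\to\sX$ is quasi-affine, then $f^*\sS$ is special.
\item If $G_x$ is affine, then it is finite of order at most $(\dim\sS_x)^2$. It acts faithfully on $\sS_x$, and $\sS_x$ has the trivial representation as a quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $f^*f_*F\to F$ is surjective for quasi-coherent $F$. The map $BG_x\to\sX$ is quasi-affine, since the inclusion of a residual gerbe is \cite[Theorem B.2]{Ry11}. So $\sS_x$ generates every representation of $G_x$, including the trivial one and the regular one $\sO(G_x)$. As $\Hom_{G_x}(\sS_x,\sO(G_x))=\sS_x^\vee$, we obtain a surjection $\sS_x\otimes\sS_x^\vee\to\sO(G_x)$. This gives (2).
\end{proof}

The next lemma produces global functions from a sheaf that need not be locally free.

\begin{lemma}\label{functions}
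Let $\sX$ be of finite type over $\Z$, with finite inertia and coarse space $X$. Let $U\subset X$ be an affine open, and let $I\subset\sO_\sX$ be a coherent ideal whose zero set is the complement of $\sX_U$. Suppose that a coherent sheaf $\sS$ generates $I^M$ for every $M\geq1$. Then $U$ is a union of affine opens $X_f$ with $f\in\Gamma(X,\sO_X)$.
\end{lemma}

\begin{proof}
The relative spectrum $\mathbb V$ of $\Sym(\sS)$ over $\sX_U$ has affine coarse space, with coordinate ring $\bigoplus_{d\geq0}\Gamma(\sX_U,\Sym^d\sS)$. The image of the zero section in this coarse space is cut out by the elements of positive degree. Since $\mathbb V$ is Noetherian and homeomorphic to its coarse space, there are finitely many sections $s_j\in\Gamma(\sX_U,\Sym^{d_j}\sS)$, with $d_j>0$, whose common zero set in $\mathbb V$ is the zero section.

Put $H_j=\sHom(\Sym^{d_j}\sS,\sO_\sX)$. Evaluation at $s_j$ is a map $H_j\to\sO_\sX$ defined over $\sX_U$. For large $a$ it extends to a map
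\[\epsilon_j:I^aH_j\to\sO_\sX\]
on all of $\sX$. This is Deligne's formula \cite[Tag 01YB]{Stacks}, which passes to Noetherian stacks by smooth descent. On an affine chart, generators of $\Sym^{d_j}\sS$ embed $H_j$ in some $\sO^{\oplus r}$, and identify $\sHom(\Sym^{d_j}\sS,I^M)$ with $H_j\cap I^M\sO^{\oplus r}$. By the Artin--Rees lemma there is thus an $M\geq1$ such that
\[\sHom(\Sym^{d_j}\sS,I^M)\subset I^{a+1}H_j\qquad\text{for all }j.\]

Let $x$ be a point of $\sX_U$. By hypothesis some map $\phi:\sS\to I^M\subset\sO_\sX$ is surjective at $x$. It defines a section $\sigma$ of $\mathbb V\to\sX_U$ with $\sigma(x)$ outside the zero section. Choose $j$ with $s_j(\sigma(x))\neq0$. Then $\Sym^{d_j}\phi$ is a global section of $I^{a+1}H_j$, so $f=\epsilon_j(\Sym^{d_j}\phi)$ is a global section of $I$. Its restriction to $\sX_U$ is $\sigma^*s_j$, which does not vanish at $x$. Hence $\pi(x)\in X_f\subset U$, and $X_f=U_f$ is affine.
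\end{proof}

The hypothesis of Lemma \ref{functions} follows from finitely many surjections, so it survives approximation. The same device is applied to tensor powers of a bundle in \cite[\S3]{DHM}.

\begin{lemma}\label{limit}
Let $\sX=\varprojlim_{\lambda\geq0}\sX_\lambda$, where the $\sX_\lambda$ are of finite type over $\Z$ and the transition maps are affine. Suppose that $\sX_0$ has finite inertia and that its coarse space is a scheme. If $\sX$ carries a special sheaf, then the coarse space of some $\sX_\lambda$ is quasi-affine.
\end{lemma}

\begin{proof}
Let $g:\sX\to\sX_0$ be the projection, and let $\sS$ be special. The map $g^*g_*\sS\to\sS$ is surjective, and $g_*\sS$ is the union of its coherent subsheaves. So $g^*\sS_0$ is special for some coherent $\sS_0$, and we may assume that $\sO$ is a direct summand of $\sS_0$.

Cover the coarse space of $\sX_0$ by finitely many affine opens $U_i$, and choose coherent ideals $I_i$ on $\sX_0$ defining their complements. There are surjections $g^*\sS_0^{\oplus m}\to g^*(I_i\otimes\sS_0)$, and they descend to surjections on some $\sX_\lambda$. Let $\sS_\lambda$ be the pullback of $\sS_0$, and put $J_i=I_i\sO_{\sX_\lambda}$. Then $\sS_\lambda$ generates $J_i\otimes\sS_\lambda$. By induction it generates $J_i^{\otimes M}\otimes\sS_\lambda$, and hence $J_i^M$, for every $M$. The preimages of the $U_i$ in the coarse space $X_\lambda$ are affine. By Lemma \ref{functions}, $X_\lambda$ is covered by affine opens $(X_\lambda)_f$, so it is quasi-affine.
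\end{proof}

\begin{proposition}\label{coarse}
Let $\sX$ be a qcqs stack with affine stabilizers at closed points which carries a special sheaf. Then there is an affine morphism $\sX\to\sX_0$, where $\sX_0$ is of finite type over $\Z$, with finite diagonal and quasi-affine coarse space. In particular, $\sX$ has finite diagonal and quasi-affine coarse space.
\end{proposition}

\begin{proof}
Suppose first that $\sX$ is a scheme. It is then a limit of schemes of finite type over $\Z$ with affine transition maps, so it is quasi-affine by Lemma \ref{limit}.

In general, the stabilizers at closed points are finite by Lemma \ref{basic}. Every point specializes to a closed point, and the dimension of stabilizers is upper semicontinuous. So the diagonal is quasi-finite. By \cite[Theorem B]{Ry15} there is a finite, finitely presented surjection $Z\to\sX$ from a scheme. Lemma \ref{basic} and the first paragraph show that $Z$ is quasi-affine, hence separated. The composite $Z\to Z\times Z\to\sX\times\sX$ is then finite. As $Z\to\sX$ is surjective, the diagonal of $\sX$ is universally closed, and therefore finite.

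By \cite[Theorems C and D]{Ry15}, we can write $\sX=\varprojlim\sX_\lambda$ with affine transition maps, where $\sX_\lambda$ is of finite type over $\Z$ with finite diagonal. Moreover, for large $\lambda$ the map $Z\to\sX$ descends to a finite surjection $Z_\lambda\to\sX_\lambda$ with $Z_\lambda$ quasi-affine. Then $Z_\lambda$ is finite and surjective over the coarse space $X_\lambda$. The property that every finite set lies in an affine open descends along finite surjections of separated algebraic spaces of finite type over $\Z$ (\cite[Corollary 48]{Kol}; see also \cite{Gro}). So $X_\lambda$ is a scheme, and Lemma \ref{limit} applies.
\end{proof}

\section{Finite Flat Covers of Small Degree}

Throughout this section $k$ is an infinite field, and $\sX$ is a stack of finite type over $k$, of dimension $N$, with finite diagonal and quasi-affine coarse space $X$. By Proposition \ref{coarse}, this includes the stacks of Theorem \ref{D}. We write $\PP(E)$ for the bundle of lines in $E$, and we set $\dim\emptyset=-\infty$. The first step is to keep track of degrees in the slicing argument of \cite{KV}.

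\begin{lemma}\label{slice}
Let $m$ be a common multiple of the orders of the stabilizers of $\sX$, and let $E$ be a vector bundle. Let $\sP\subset\PP(E)$ be a closed substack, smooth over $\sX$, whose geometric fibres have pure dimension $r$ and degree $b$. Let $\sC\subset\sP$ be closed with $\dim\sC<r$. Then some closed substack of $\sP$ disjoint from $\sC$ is a finite flat cover of $\sX$ of degree at most $b\,m^r\binom{N+r}{r}$.
\end{lemma}

\begin{proof}
\step1 \emph{The bundle $\sO_\sP(m)$ is globally generated.} We may assume that $k$ is algebraically closed. As $X$ is quasi-affine, it suffices to prove generation relative to $X$. So we may pass to the henselization of $X$ at a closed point $x$.

There the stack has a finite flat cover $Z$ of degree $|G_x|$ by a local scheme. To see this, take a smooth presentation $W\to\sX$ and a closed point $w$ of the smooth $k$-scheme $W\times_\sX BG_x$. Cut $W$ by lifts of a regular system of parameters of that scheme at $w$. At $w$, the result is flat over $\sX$ by the slicing criterion, and quasi-finite over $X$. Its henselization $Z$ at $w$ is therefore finite over that of $X$, and satisfies $Z\times_\sX BG_x=\Spec k$. This gives the asserted degree.

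Given a closed point $y$ of $\sP$ over $x$, choose a linear form on $E_Z$ which vanishes at none of the finitely many points of $\sP\times_\sX Z$ above $y$. Its norm is a section of $\sO_\sP(|G_x|)$ which does not vanish at $y$. A power of it is the required section.

\step2 \emph{Slicing.} Finitely many generating sections define $\gamma:\sP\to\PP^h_k$, and $\gamma$ is finite on each geometric fibre of $\sP\to\sX$. We construct closed substacks $\sP=\sP_r\supset\dots\supset\sP_0$ such that $\sP_\delta$ has fibres of pure dimension $\delta$ and $\dim(\sP_\delta\cap\sC)<\delta$.

Suppose $\sP_\delta$ is given, with $\delta\geq1$. Put $j_\delta=\lfloor N/\delta\rfloor+1$, and let $\A$ be the affine space of forms of degree $j_\delta$ on $\PP^h$. By Noether normalization, the forms vanishing on a given $\delta$-dimensional variety have codimension at least
\[\binom{\delta+j_\delta}{\delta}\geq\delta j_\delta+1>N.\]
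Consider the pairs $(x,f)$ such that $\gamma^*f$ vanishes on a component of the geometric fibre of $\sP_\delta$ over $x$. They form a closed subset of $\sX\times\A$, by semicontinuity of fibre dimension, and its dimension is less than $\dim\A$. So a general $f\in\A(k)$ cuts every fibre properly. It also vanishes on no component of $\sP_\delta\cap\sC$. Let $\sP_{\delta-1}\subset\sP_\delta$ be its zero locus.

The stack $\sP_0$ has finite fibres and is cut out of $\sP$ by $r$ equations. It is therefore finite and flat over $\sX$, of degree $b\,m^r\prod_{\delta=1}^rj_\delta$. Finally, $j_\delta\leq(N+\delta)/\delta$.
\end{proof}

A finite flat cover of $\sX$ with trivial stabilizers is an algebraic space finite over $X$, and hence a quasi-affine scheme.

\begin{proof}[\textbf{Proof of Theorem \ref{D}(1)}]
Let $V$ be special of rank $n$. By Lemma \ref{basic} we may take $m=(n^2)!$. Put $\sP=\PP(V^{\oplus(n+N)})$, so that $r=n(n+N)-1$. Let $\sC$ be the closed set of points with nontrivial stabilizer.

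Suppose that $v_1,\dots,v_{n+N}$ span $V_x$. The stabilizer of the line through $(v_1,\dots,v_{n+N})$ acts on $V_x$ by scalars, so it is trivial by Lemma \ref{basic}. The tuples that do not span have codimension $N+1$. Hence $\dim\sC<r$, and Lemma \ref{slice} gives a cover by a quasi-affine scheme of degree at most $m^r2^{N+r}\leq(4m)^{n^2(N+1)}$.
\end{proof}

Now suppose that $\sX$ is tame, that is, its stabilizers are linearly reductive. Then $\pi_*$ is exact, and stacks finite over $\sX$ are again tame \cite[\S\S2--3]{AOV}. For a line bundle $L$ and a geometric point $x$, we have:
\begin{equation}\label{sections}
\text{$G_x$ acts trivially on $L_x$}\iff\text{some global section of $L$ does not vanish at $x$.}
\end{equation}
The implication from right to left is clear. For the other, extend the ground field so that $x$ is rational. The map $L\to L|_{BG_x}$ remains surjective after applying $\pi_*$, and $\pi_*L$ is globally generated because $X$ is quasi-affine.

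\begin{proposition}\label{roots}
Let $\sX$ be tame, and let $q>1$ be a power of a prime $p$. Let $L_1,\dots,L_n$ be line bundles such that all stabilizers act trivially on each $L_i^q$. Then there is a finite flat cover $\sX'\to\sX$, of degree at most $\rho(q)^{N+3q^n}$, whose stabilizers act trivially on each $L_i$.
\end{proposition}

\begin{proof}
Put $\Gamma=(\Z/q)^n$ and $g=q^n$. For $\chi\in\Gamma$ let $L_\chi=\bigotimes L_i^{\chi_i}$, with $0\leq\chi_i<q$. Let $\sY$ be a finite flat cover of $\sX$. For a point $y$ of $\sY$, let $\Gamma_y\subset\Gamma$ be the subgroup of those $\chi$ for which $G_y$ acts trivially on $L_\chi$. For a proper subgroup $\Lambda\subsetneq\Gamma$ put
\[\sY^\Lambda=\{y:\Gamma_y\subset\Lambda\}.\]
These sets are closed by \eqref{sections}, and we must make all of them empty.

A \emph{round of order $j$} is the following operation. Choose, for each $\chi\in\Gamma$, a finite-dimensional space of sections of $L_\chi^j$ on $\sY$ having the same common zeros as the space of all sections. Choose a general tuple $(s_\chi)$ in the product of these spaces. Then pass to the cover $\sY'\to\sY$ given by the equations $z_\chi^j=s_\chi$ in the total space of $\bigoplus L_\chi$. It is finite and flat of degree $j^g$.

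If $y'$ lies over $y$, then $\Gamma_{y'}$ contains $\Gamma_y$. It also contains every $\chi$ with $s_\chi(y)\neq0$, because of the section $z_\chi$. Hence $\sY'^\Lambda$ maps into
\[\sY^\Lambda\cap\{s_\chi=0\text{ for all }\chi\notin\Lambda\}.\]
On a fixed locally closed set where $L_\chi^j$ is generated by global sections, the general equation $s_\chi=0$ lowers the dimension by at least one.

\step1 \emph{Rounds of order $q$.} Every $L_\chi^q$ is globally generated, so such a round gives
\begin{equation}\label{qround}
\dim\sY'^\Lambda\leq\dim\sY^\Lambda-(g-|\Lambda|).
\end{equation}
Say that $\sY$ has \emph{level $c$} if $\dim\sY^\Lambda\leq c|\Lambda|$ for all proper subgroups $\Lambda$. Put $c_0=\lceil N/g\rceil$. Since $N-c_0(g-|\Lambda|)\leq c_0|\Lambda|$, we reach level $c_0$ after $c_0$ rounds of order $q$.

\step2 \emph{Rounds of order $p$.} We claim that if $\sY$ has level $c\geq p$, then one round of order $p$ reaches level $c-(p-1)$. Fix $\Lambda$, and split $\sY^\Lambda$ into two parts.

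The part where $\Gamma_y\neq\Lambda$ is the union of the closed sets $\sY^{\Lambda'}$ with $\Lambda'\subsetneq\Lambda$. Its dimension is at most $c|\Lambda|/p$. This is at most $(c-p+1)|\Lambda|$, because $c\geq p$.

On the part where $\Gamma_y=\Lambda$, the bundle $L_\chi^p$ is generated by global sections whenever $p\chi\in\Lambda$, by \eqref{sections}. The nontrivial $p$-group $\Gamma/\Lambda$ has at least $p-1$ elements of order $p$. So there are at least $(p-1)|\Lambda|$ such $\chi$ outside $\Lambda$. The corresponding sections cut this part down to dimension at most $(c-p+1)|\Lambda|$, and the claim follows.

\step3 \emph{Conclusion.} After at most $c_0/(p-1)$ rounds of order $p$ we reach level $p-1$. Then $\dim\sY^\Lambda\leq(p-1)|\Lambda|\leq g-|\Lambda|$. By \eqref{qround}, two more rounds of order $q$ make every $\sY^\Lambda$ empty. As $gc_0\leq N+g$, the total degree is at most
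\[q^{g(c_0+2)}\,p^{gc_0/(p-1)}\leq\rho(q)^{N+3g}.\qedhere\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{D}(2)}]
Let $V$ be special of rank $n$, and put $m=(n^2)!$. Replacing $e$ by $\gcd(e,m)$ preserves the hypothesis and does not increase $\rho(e)$. So we may assume that $e\mid m$.

Apply Lemma \ref{slice} to the bundle of complete flags in $V$, in its Pl\"ucker embedding, with $\sC=\emptyset$. Here $r=n(n-1)/2$, and $b$ depends only on $n$. We obtain a finite flat cover $\sZ\to\sX$ of degree at most $b\,m^r(N+1)^r$, on which $V$ has a filtration with line bundle quotients $L_1,\dots,L_n$.

A stabilizer of $\sZ$ acts faithfully on the fibre of $V$. The kernel of its action on $\bigoplus L_i$ is thus both unipotent and linearly reductive, hence trivial. So the stabilizer is diagonalizable, and $\bigoplus L_i$ embeds it in $\mu_e^n$.

For each maximal prime power $q$ dividing $e$, apply Proposition \ref{roots} to the bundles $L_i^{e/q}$ on $\sZ$. Let $Z$ be the fibre product over $\sZ$ of the resulting covers. Its stabilizers act trivially on $L_i^e$ and on all the $L_i^{e/q}$, hence on $L_i$. They are therefore trivial, and $Z$ is a quasi-affine scheme. Its degree over $\sX$ is at most
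\[b\,m^r(N+1)^r\prod_q\rho(q)^{N+3q^n}\leq b\,m^r\rho(m)^{3m^n}\,(N+1)^r\rho(e)^N.\qedhere\]
\end{proof}

\section{From Special Sheaves to Special Bundles}

It remains to find a faithful vector bundle on the stack $\sX_0$ of Proposition \ref{coarse}. Until the proof of Theorem \ref{T}, let $\sX$ be of finite type over $\Z$, with finite diagonal and quasi-affine coarse space $\pi:\sX\to X$.

Call a vector bundle \emph{regular} if it has constant positive rank and each geometric fibre is a direct sum of copies of the regular representation $\sO(G_x)$. Representations of a finite group scheme $G$ are modules over the algebra $\sO(G)^\vee$. The regular representation is free of rank one and self-dual, and its tensor product with any representation is free \cite[I.3 and I.8]{Jan}. Hence regular bundles are stable under sums, duals and tensor products. By the Krull--Schmidt theorem, the kernel of a surjection between regular bundles of different ranks is regular. A locally constant rank can be made constant by taking multiples on connected components, and we do so without comment.

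\begin{lemma}\label{regular}
\begin{enumerate}
\item Regular bundles exist \'etale locally on $X$.
\item If $X$ is affine, regular bundles are projective objects among quasi-coherent sheaves.
\item Let $X$ be affine and $t\in X$ a closed point. If $A$ and $B$ are regular of the same rank, some map $A\to B$ is an isomorphism over a neighbourhood of $t$.
\item If $X'\to X$ is a finite flat cover and $\sX_{X'}$ carries a regular bundle, then so does $\sX$.
\end{enumerate}
\end{lemma}

\begin{proof}
\'Etale locally on $X$ there is a finite flat cover $f:Z\to\sX$ with $Z$ affine. Its fibre over $x$ is a $G_x$-torsor over a finite scheme. Filtering the structure sheaf of that scheme exhibits $(f_*\sO_Z)_x$ as an iterated extension of regular representations, and these extensions split. So $Q=(f_*\sO_Z)^\vee$ is regular, which proves (1). It is also projective, since $\Hom(Q,F)=\Gamma(Z,f^*F)$. The same filtration argument shows that pushforward along $\sX_{X'}\to\sX$ preserves regularity, which proves (4).

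Next we prove (3) when $A$ is projective. The residual gerbe $\sG$ at $t$ is a closed substack, and a gerbe over a field. The bundles $A|_\sG$ and $B|_\sG$ become isomorphic over a finite extension of that field. So they have isomorphic multiples, and they are isomorphic by Krull--Schmidt. Lift an isomorphism to a map $A\to B$ and apply Nakayama's lemma.

Applying this case to multiples of $Q$, we see that any regular bundle $P$ has a multiple which is, \'etale locally on $X$, a multiple of $Q$. Hence $\pi_*\sHom(P,-)$ is exact. This proves (2), and with it (3).
\end{proof}

To make general choices over $\Z$ we use the following theorem of Skolem type \cite{Rum}, \cite{MB}, as is done in \cite{dJ} and \cite{DHM}. \emph{An open subscheme of $\A^h_\Z$ which surjects onto $\Spec\Z$ has a point with values in the ring of integers of some number field.}

\begin{lemma}\label{general}
Let $A$ and $B$ be coherent sheaves on $\sX$ which, over an open $U\subset X$, are regular bundles of ranks $a>b$. Let $T\subset X$ be a finite set of closed points. Suppose that over a neighbourhood of each $t\in T$ we have $A\cong B\oplus P_t$, with $P_t$ regular of rank $a-b$. Put $M=\dim X+1$.

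Then there are a ring of integers $\fo$, an open $U'\supset U\cup T$, and a surjection $A^{\oplus M}\to B^{\oplus M}$ on $\sX_{U'}\otimes\fo$ with regular kernel. In particular $\sX_{U'}$ carries a regular bundle.
\end{lemma}

\begin{proof}
Choose global sections $\phi_1,\dots,\phi_h$ generating $\pi_*\sHom(A^{\oplus M},B^{\oplus M})$. For $\lambda\in\A^h_\Z$ write $\phi_\lambda=\sum\lambda_i\phi_i$. We will exclude finitely many closed subsets of $\A^h_\Z$ of dimension less than $h$.

Let $x:\Spec\Omega\to\sX_U$ be a geometric point. Then $BG_x$ is a closed substack of $\sX\otimes\Omega$, so $B\otimes_\Z\Omega$ surjects onto the pushforward of $B_x$. Over an affine open of $U$ containing $x$, the bundle $A$ is projective. It follows that the $\phi_i(x)$ span $\Hom_{G_x}(A_x^{\oplus M},B_x^{\oplus M})$. These two modules are free over $\sO(G_x)^\vee$, of ranks $a'$ and $b'$ with $a'-b'\geq M$. Modulo the radical, a homomorphism between them is a tuple of matrices of sizes $b'd_j\times a'd_j$, where the $d_j$ are the dimensions of the simple modules. It is surjective exactly when each matrix has full rank. So the non-surjective maps have codimension at least $M+1$.

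The closed subset of $U\times\A^h_\Z$ over which $\phi_\lambda$ is not surjective therefore has dimension less than $h$. We exclude the closure of its image in $\A^h_\Z$.

For $t\in T$, let $\iota:B^{\oplus M}\to A^{\oplus M}$ be the inclusion of the summand, over an affine neighbourhood $W$ of $t$. Consider the open subset of $W\times\A^h_\Z$ over which the endomorphism $\phi_\lambda\iota$ is surjective, hence bijective. A retraction of $\iota$ is an $\sO(W)$-linear combination of the $\phi_i$, so this open set meets $\A^h_{\kappa(t)}$. Its complement in $\A^h_{\kappa(t)}$ has closed image in $\A^h_\Z$, of dimension less than $h$, since $\kappa(t)$ is finite. We exclude that image too.

What remains of $\A^h_\Z$ surjects onto $\Spec\Z$, so it has an $\fo$-point $\lambda$. The map $\phi_\lambda$ is surjective over $U\otimes\fo$. Near every point above $t\in T$, the map $\phi_\lambda\iota$ is invertible, so $\phi_\lambda$ is surjective with kernel isomorphic to $P_t^{\oplus M}$. As $X\otimes\fo\to X$ is closed, this holds over the preimage of a neighbourhood of $t$. The last assertion follows from Lemma \ref{regular}(4).
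\end{proof}

The affine case follows the pattern of Gabber's gluing argument \cite{Gab}.

\begin{proposition}\label{affine}
If $X$ is affine, then $\sX$ carries a regular bundle.
\end{proposition}

\begin{proof}
An \'etale cover of an affine scheme is refined by a Zariski cover of a finite flat cover \cite[Tag 02LH]{Stacks}. By Lemma \ref{regular}(1) and (4), we may thus assume that regular bundles exist Zariski locally on $X$. It then suffices to show that the functions $f$ for which a regular bundle exists over $X_f$ form an ideal. Since $X_{f+g}=X_{f(f+g)}\cup X_{g(f+g)}$, we are reduced to the case where $X=U_1\cup U_2$, with $U_i$ affine and with a regular bundle $P_i$ over $U_i$. We may assume that $P_1$ and $P_2$ have the same rank $r$.

\step1 \emph{A common class.} For an affine open $W$, let $K(W)$ be the group completion of the regular bundles on $\sX_W$ under direct sum, tensored with $\Q$. It is a commutative ring, possibly without unit.

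If $A$ and $B$ are regular of the same rank, then $[A]-[B]$ is nilpotent in $K(W)$. Indeed, by Lemma \ref{regular}(3) there are maps $\psi_1,\dots,\psi_l:A\to B$ such that one of them is invertible near each point. The tensor product of these $l$ two-term complexes is a bounded acyclic complex of projective objects. So its even and odd parts are isomorphic, which says that $([A]-[B])^l=0$.

Put $u_i=[P_i]/r\in K(U_i)$. Then $(u_i^2-u_i)^j=0$ for some $j\geq1$, and $u_1-u_2$ is nilpotent in $K(U_1\cap U_2)$. Choose $\varphi\in\Q[u]$ with $u^j\mid\varphi$ and $(u-1)^j\mid\varphi-1$. The elements $\varphi(u_i)$ are idempotents of rank one. Over $U_1\cap U_2$ they differ by a nilpotent, so they are equal there.

\step2 \emph{Gluing.} A positive multiple of $\varphi(u_i)$ has the form $[A_i]-[B_i]$, where $A_i$ and $B_i$ are regular and $A_i$ has the larger rank. Apply Lemma \ref{general} over $U_i$, with $T=\emptyset$. By Lemma \ref{regular}(4), we may base change to a ring of integers that serves for both values of $i$. The resulting surjections split. Taking multiples of their kernels, we obtain regular bundles $F_i$ over $U_i$ with $[F_i]=c\,\varphi(u_i)$ for one and the same $c>0$. After passing to further multiples,
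\[F_1\oplus C\cong F_2\oplus C\quad\text{over }U_1\cap U_2\]
for some regular bundle $C$.

Over $U_1\cap U_2$, Lemma \ref{regular}(3) shows that $C$ is a quotient of both $F_1^{\oplus m}$ and $F_2^{\oplus m}$ for some $m$. Being projective, it is a summand of both. Iterating the isomorphism above gives $F_1^{\oplus m}\oplus C\cong F_2^{\oplus m}\oplus C$. Adding a complement of $C$ in $F_1^{\oplus m}$, or in $F_2^{\oplus m}$, we find
\[F_1^{\oplus2m}\cong F_1^{\oplus m}\oplus F_2^{\oplus m}\cong F_2^{\oplus2m}.\]
So $F_1^{\oplus2m}$ and $F_2^{\oplus2m}$ glue to a regular bundle on $\sX$.
\end{proof}

For quasi-affine $X$ we shrink the bad locus step by step, following de Jong \cite{dJ}. The inductive step is modelled on the polynomial $u_1u_2+u_1u_3+u_2u_3-2u_1u_2u_3$, whose value does not depend on $u_1$ when $u_2=u_3$ is idempotent.

\begin{proposition}\label{quasiaffine}
The stack $\sX$ carries a regular bundle.
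\end{proposition}

\begin{proof}
We prove the following by descending induction on $d\geq-1$. For each finite set $T$ of closed points, there is a regular bundle over an open $U\supset T$ with $\dim(X\setminus U)\leq d$. The case $d=-1$ is the proposition. The case $d=\dim X$ follows from Proposition \ref{affine}, because a finite subset of a quasi-affine scheme lies in an affine open.

Assume the statement for some $d\geq0$, and fix $T$. Choose successively opens $U_1,U_2,U_3$ containing $T$ and carrying regular bundles $P_i$, with complements $S_i$ of dimension at most $d$. We require $U_j$ to contain a closed point of each irreducible component of $S_i$ for $i<j$. Then $\dim(S_i\cap S_j)<d$ for $i\neq j$. Enlarge $T$ by adding a closed point on each $d$-dimensional component of $S=S_1\cup S_2\cup S_3$, chosen outside these intersections. Every point of $T$ now lies in at least two of the $U_i$.

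We may assume that the $P_i$ have a common rank $r$. Extend them to coherent sheaves $F_i$ on $\sX$, and put
\[A=\big((F_1\otimes F_2)\oplus(F_1\otimes F_3)\oplus(F_2\otimes F_3)\big)^{\oplus r},\qquad B=(F_1\otimes F_2\otimes F_3)^{\oplus2}.\]
Over $X\setminus S$ these are regular, of ranks $3r^3$ and $2r^3$. Let $t\in T$, and suppose by symmetry that $t\in U_2\cap U_3$. By Lemma \ref{regular}(3), near $t$ we have $P_3\cong P_2$ and $P_2\otimes P_3\cong P_2^{\oplus r}$. Hence, near $t$,
\[B\cong(F_1\otimes P_2)^{\oplus2r},\qquad A\cong(F_1\otimes P_2)^{\oplus2r}\oplus P_2^{\oplus r^2}.\]
Lemma \ref{general} now gives a regular bundle over an open set containing $X\setminus S$ and $T$. The complement of this open set lies in $S$ and contains no $d$-dimensional component of $S$. Its dimension is therefore at most $d-1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T}}]
By Example \ref{split} and Proposition \ref{coarse}, only (1)$\Rightarrow$(3) remains. Let $\sX\to\sX_0$ be the affine morphism of Proposition \ref{coarse}. By Proposition \ref{quasiaffine}, $\sX_0$ carries a regular bundle. The stabilizers act faithfully on it, so its frame bundle is an algebraic space. Thus $\sX_0$ is the quotient of an algebraic space by some $\GL_r$.

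We now apply \cite[Theorem 4.4]{DHM}. It states that such a quotient stack, if it is of finite type over $\Z$ with finite diagonal and its coarse space has an ample line bundle, has a finite flat cover by a scheme $Z_0$. This scheme is finite over the coarse space of $\sX_0$, hence quasi-affine. Then $Z_0\times_{\sX_0}\sX$ is affine over $Z_0$. It is therefore a quasi-affine scheme, and it is a finite flat cover of $\sX$.
\end{proof}

\begin{remark}
Theorem \ref{D} determines the exponential rate in the tame case, but we make no claim that the polynomial factor is optimal. Our proof of the lower bound uses singular stacks. The proof of Proposition \ref{roots} uses tameness through \eqref{sections}. This leaves the following problem.
\end{remark}

\begin{question}
Can $\rho(e)$ be replaced by $e$ in Theorem \ref{D}(2) when $\sX$ is smooth? What is the optimal base for wild stabilizers?
\end{question}

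\end{document}
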